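\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand\Qp{{\mathbb Q}_p}
\newcommand\Zp{{\mathbb Z}_p}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\BB{{\mathbb B}}
\newcommand\Ex{{\mathbf E}}
\newcommand\vphi{\varphi}
\newcommand\cB{{\mathcal B}}
\newcommand\cD{{\mathcal D}}
\newcommand\cL{{\mathcal L}}
\newcommand\cR{{\mathcal R}}
\newcommand\cV{{\mathcal V}}
\newcommand\cW{{\mathcal W}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\sF{{\mathsf F}}
\newcommand\Nm{\operatorname{Nm}}
\newcommand\diag{\operatorname{diag}}
\newcommand\tr{\operatorname{tr}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\begin{document}

\centerline{\bf ASYMPTOTICALLY FREE INTERACTION MEASURES}

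\centerline{\bf OVER THE FIELD OF p-ADIC NUMBERS IN DIMENSION FOUR}

\vspace*{0.5truein}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.}\ We construct non-Gaussian probability measures on the space of Bruhat--Schwartz distributions over $\Qp^4$. They describe a Higgs field with a positive quartic self-interaction and a Yukawa coupling to Dirac fermions. The kinetic operators have orders two and one, so the model is strictly renormalizable. Both the ultraviolet and the volume cutoff are removed. Unlike its counterpart over $\R^4$, the model is asymptotically free, and we find the exact logarithmic rate at which the interaction vanishes at short distances.

\section{Introduction}
\noindent A Euclidean quantum field is specified by a probability measure on a space of distributions. One multiplies the Gaussian measure with covariance $(-\Delta+m^2)^{-1}$ by the exponential of a local interaction with ultraviolet and volume cutoffs, and then tries to remove the cutoffs~\cite{GJ}. Over $\R^2$ and $\R^3$ this can be done. Over $\R^4$ the lattice $\vphi^4$ model has only Gaussian limits~\cite{ADC}. An interacting limit is expected if the couplings tend to zero at short distances, a property known as asymptotic freedom. However, Coleman and Gross~\cite{CG} showed, within perturbation theory, that no stable model made of scalar and spinor fields alone has this property.

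The same programme can be set up over the field $\Qp$ of $p$-adic numbers. Kochubei and Sait-Ametov~\cite{KS} replaced $-\Delta$ by the operator $A$ with symbol $|h(\xi)|_p^\alpha$, where $h$ is an anisotropic quadratic form on $\Qp^n$, $n\le4$. They constructed polynomial interactions in finite volume for $\alpha\ge n/2$, the range in which Wick ordering suffices. For $n=4$ this means $\alpha\ge2$, whereas the counterpart of the Laplacian has $\alpha=1$. The $p$-adic form of the central problem is therefore to find an interacting field with $n=4$ and $\alpha=1$.

Earlier work relates $p$-adic fields to hierarchical models~\cite{LM1}. Abdesselam, Chandra and Guadagni~\cite{ACG} constructed a non-Gaussian field in infinite volume slightly below the critical dimension. At the critical dimension the hierarchical $\vphi^4$ and Ising models were found to be trivial~\cite{GK1,HHW,BBS}. Gaw\c{e}dzki and Kupiainen~\cite{GK2} obtained an asymptotically free hierarchical $\vphi^4_4$ model, but with a negative coupling constant, reached by analytic continuation. There are also strictly renormalizable models which are purely fermionic, over $\R^2$~\cite{GK3,FMRS} and on hierarchical lattices~\cite{LM2}. We know of no earlier construction of a non-Gaussian probability measure for a stable local interaction with $n=4$, $\alpha=1$.

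In this paper we give such a construction, for every $p\ne2$. We build an operator $D$ with $D^2=-A$, covariant under the orthogonal group of $h$. With it we transfer to $\Qp^4$ the Lagrangian of the linear $\sigma$-model of Gell-Mann and L\'evy~\cite{GL},
\begin{equation}\label{1.1}
\tfrac12\,\vphi\cdot(A+m^2)\vphi+\lambda|\vphi|^4+\nu|\vphi|^2+\bar\psi\bigl(D+y\,Y(\vphi)\bigr)\psi .
\end{equation}
Here $\vphi$ has four real components, $Y(\vphi)=\vphi^0+i\gamma_5\,\vec\sigma\cdot\vec\vphi$, and $\psi$ consists of $N_f$ doublets of Dirac spinors. This is the Higgs--Yukawa sector of the Standard Model with equal Yukawa couplings. For even $N_f$, integration over $\psi$ leaves a probability measure for $\vphi$.

More specifically, at the momentum cutoff $p^n$ the bare couplings will satisfy
\begin{equation}\label{1.2}
y^2\sim\frac1{8(1-p^{-2})\,n},\qquad \frac{\lambda}{y^2}\ \text{ close to }\ r=\frac{\sqrt{1+24N_f}-1}{24}.
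\end{equation}
The unit of momentum is chosen so that the Yukawa coupling at that momentum is small. For $m=1$ we prove that all Schwinger functions converge when both cutoffs are removed (Theorem~\ref{T41}). For any $m\in(0,1]$, however small, the ultraviolet limit exists in every volume, and the infinite volume limit exists along subsequences (Theorem~\ref{T51}). The limits do not depend on the precise bare value of $\lambda/y^2$, and none of them is Gaussian. Indeed, if $\mathcal S$ is the characteristic functional of $\vphi^0$, $f$ is a real test function with zero integral, and $f_n(z)=p^{3n}f(p^{-n}z)$, then
\begin{equation}\label{1.3}
\lim_{n\to\infty} n\,\bigl[\log \mathcal S(2f_n)-4\log \mathcal S(f_n)\bigr]=-\frac{3r}{2(1-p^{-2})}\int (A^{-1}f)^4\,dz .
\end{equation}
We do not prove uniqueness of the infinite volume limit for small $m$, and we make no claim about $\R^4$.

The Coleman--Gross obstruction disappears because kinetic terms over $\Qp$ are not renormalized, a fact due to Lerner and Missarov~\cite{LM1} (see also Ref.~\cite{GJPT}). Only the vertex correction then drives the Yukawa coupling. For a quaternionic Higgs field it has the favourable sign, and the fermion loop keeps $\lambda$ positive. Fixed ratios of couplings such as $r$ are familiar in perturbation theory~\cite{PR}.

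Several tools come from earlier work. Analyticity of effective weights in a strip is taken from Refs.~\cite{GK1,GK2}, the splitting $e^{-V}+W$ from Ref.~\cite{BBS}, and the treatment of the flow as a boundary value problem from Ref.~\cite{BBS2}. Hierarchical models with both bosons and fermions go back to Ref.~\cite{BEI}. Other $p$-adic operators of Dirac type appear in Refs.~\cite{GJT,ZG}.

\section{The Dirac operator and the cutoff measures}
\noindent In this section we construct a square root of $-A$, define the measures with cutoffs, and describe their symmetries. Throughout, $p\neq2$ and $N_f$ is a positive even integer.

\subsection{Basic information}
\noindent Let $\varepsilon\in\Zp$ be a unit which is not a square, and let $\Nm$ be the norm form of $\Qp(\sqrt\varepsilon)$. We identify $K=\Qp^4$ with $\Qp(\sqrt\varepsilon)^2$, write $\xi=(\xi',\xi'')$, and take $h(\xi)=\Nm\xi'-p\Nm\xi''$. Every anisotropic form in four variables is equivalent to this one~\cite{Se}. Put
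$$|\xi|=|h(\xi)|_p^{1/2}=\max\{|\xi'|_p,\ p^{-1/2}|\xi''|_p\}.$$
This is an ultrametric norm whose non-zero values form $p^{\mathbb Z/2}$. Its unit ball is $\Zp^4$, and the ball of radius $t\in p^{\mathbb Z/2}$ has Haar measure $t^4$. The operator with symbol $c$ is the convolution with $\int\chi(z\cdot\xi)c(\xi)\,d\xi$, where $\chi$ is the standard additive character. The operator $A$ has symbol $|\xi|^2$.

The space $\cD(K)$ of locally constant functions with compact support has a countable basis, and all linear functionals on it are continuous. So $\cD'(K)$ is a countable product of lines. Weak convergence and tightness of measures on it reduce to those of the finite-dimensional distributions.

\begin{lemma}\label{L21}
There is a map $k:K\setminus\{0\}\to\R^4$ such that:

{\rm(a)} $k(\xi)$ has length $|\xi|$, $\ k(-\xi)=-k(\xi)$, and $k(p\xi)=p^{-1}k(\xi)$;

{\rm(b)} $k(\xi+\xi_1)=k(\xi)$ whenever $|\xi_1|<|\xi|$;

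{\rm(c)} for each $T\in O(h)$ there is $T'\in O(4)$ with $k(T\xi)=T'k(\xi)$, and the four coordinate reflections of $\R^4$ occur among the $T'$.
\end{lemma}
\begin{proof}
Let $\omega$ be a faithful character of $\mathbb F_{p^2}^\times$. For each $t\in\mathbb F_p^\times$ fix a square root of $\omega(t)$, and put $e(t)=\omega(t)/\sqrt{\omega(t^{p+1})}$ for $t\in\mathbb F_{p^2}^\times$. Then $|e(t)|=1$, $e(t^p)=\overline{e(t)}$, and $e(at)=\omega(a)e(t)$ if $a^{p+1}=1$. In particular $e(-t)=-e(t)$. Identifying $\R^4$ with $\C^2$, set
$$k(\xi)=\begin{cases}\bigl(e(\xi'\bmod p),\,0\bigr),&|\xi|=1,\\ p^{-1/2}\bigl(0,\,e(\xi''\bmod p)\bigr),&|\xi|=p^{-1/2},\end{cases}$$
and extend $k$ by homogeneity. Then (a) and (b) hold.

A map $T\in O(h)$ preserves the balls of radii $1$, $p^{-1/2}$, $p^{-1}$. On their two successive quotients, both equal to $\mathbb F_{p^2}$, it induces $\mathbb F_p$-linear maps preserving $t^{p+1}$. Such a map is $t\mapsto at$ or $t\mapsto at^p$ with $a^{p+1}=1$, which gives $T'$. The reflections come from replacing $\xi'$ or $\xi''$ by plus or minus its conjugate.
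\end{proof}

The operators $\partial_a$ with symbols $ik_a(\xi)$, $a=0,\dots,3$, are real and antisymmetric, they commute, and $\sum\partial_a^2=-A$. Let $e_0=1$ and $e_a=i\sigma_a$, $a=1,2,3$, where $\sigma_a$ are the Pauli matrices. Put $\Phi(x)=\sum x_ae_a$ and $x^c=(x_0,-x_1,-x_2,-x_3)$. On $\C^4\otimes\C^2$ define
$$\gamma_a=\begin{pmatrix}0&e_a\\ e_a^*&0\end{pmatrix}\otimes1,\qquad \gamma_5=\diag(1,-1),\qquad Y(x)=\diag\bigl(1\otimes\Phi(x),\,1\otimes\Phi(x^c)\bigr).$$
We write $\gamma(k)=\sum k_a\gamma_a$, $Y(x)=\sum x_aY_a$, and $x^2=\sum x_a^2$, also for complex $x$. Quaternion multiplication gives
\begin{equation}\label{2.1}
\begin{gathered}
\gamma(k)^2=k^2,\qquad \gamma(k)Y(x)=Y(x^c)\gamma(k),\qquad Y(x)Y(x^c)=x^2,\\
\sum\nolimits_aY_aY(x^c)Y_a=-2Y(x).
\end{gathered}
\end{equation}
The Dirac operator is $D=\sum\gamma_a\partial_a$. It satisfies $D^2=-A$, and $D^{-1}$ has the symbol $S(\xi)=-i\gamma(k(\xi))/|\xi|^2$.

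\subsection{The measures}
\noindent Let $L=p^l$, where $l$ will be a large fixed integer. For $j\in\mathbb Z$ put $B_j=p^{lj}\Zp^4$, and call the cosets of $B_j$ the $j$-{\it cells}. The operator $P_j$ of averaging over $j$-cells has as its symbol the indicator of $\{|\xi|\le L^j\}$.

Let $0<m\le1$. Let $\vphi$ be the $\R^4$-valued Gaussian field with independent components of covariance $(A+m^2)^{-1}$, and let $\mu_0$ be its law. Let $\psi,\bar\psi$ be Grassmann Gaussian fields with values in $\C^4\otimes\C^2\otimes\C^{N_f}$ and its dual. Their expectations are given by Wick's rule, with $\langle\psi\bar\psi\rangle=D^{-1}\otimes1$ as the only non-zero covariance. Write $\Ex$ for the joint expectation. For $N,M\ge0$ put $\Lambda=B_{-M}$ and
$$\cV=\int_\Lambda\Bigl(\lambda_N|P_N\vphi|^4+\nu_N|P_N\vphi|^2+y_N\,P_N\bar\psi\,Y(P_N\vphi)\,P_N\psi\Bigr)dz,\qquad \langle O\rangle_{N,M}=\frac{\Ex\,Oe^{-\cV}}{\Ex\,e^{-\cV}}.$$
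The couplings are real and $\lambda_N>0$. On functions of $\vphi$ alone, $\langle\cdot\rangle_{N,M}$ is the integral with respect to
\begin{multline}\label{2.2}
d\mu_{N,M}=\text{\rm const}\,\det\bigl(1+y_NS_NY(P_N\vphi)\bigr)^{N_f}\\ \times\exp\Bigl\{-\int_\Lambda\bigl(\lambda_N|P_N\vphi|^4+\nu_N|P_N\vphi|^2\bigr)dz\Bigr\}\,d\mu_0 .
\end{multline}
Here $S_N$ is the compression of $D^{-1}$ to the finite-dimensional space of $\C^8$-valued functions on $\Lambda$ that are constant on $N$-cells.

Let $\theta,\bar\theta$ be Grassmann vectors of the same type as the values of $\psi,\bar\psi$. The form $\bar\theta Y(x)\theta$ is preserved by the following substitutions.

(i) $\theta\mapsto Q\theta$, $\bar\theta\mapsto\bar\theta Q^*$, where $Q$ is a unitary map of $\C^{N_f}$.

(ii) $\Phi(x)\mapsto Q_1\Phi(x)Q_2^*$, $\theta\mapsto\diag(1\otimes Q_2,1\otimes Q_1)\theta$, $\bar\theta\mapsto\bar\theta\diag(1\otimes Q_1,1\otimes Q_2)^*$, where $Q_1,Q_2\in SU(2)$.

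(iii) $x\mapsto x^c$, $\theta\mapsto\gamma(v)\gamma_5\theta$, $\bar\theta\mapsto\bar\theta\gamma_5\gamma(v)$, where $v\in\R^4$ is a unit vector.

\noindent The first two also preserve $\bar\theta\gamma(k)\theta$. The third changes it by reflecting $k$ along $v$. The maps of $x$ in (ii) exhaust $SO(4)$.

\begin{lemma}\label{L22}
Formula (\ref{2.2}) defines a probability measure. It is invariant under translations by elements of $\Lambda$, under the transposes of the maps $T\in O(h)$, and under $O(4)$ acting on the values of $\vphi$.
\end{lemma}
\begin{proof}
Let $J=\diag(\sigma_2\otimes\sigma_2,\sigma_2\otimes\sigma_2)$. From $\sigma_2\overline{e_a}\sigma_2=e_a$ we get $J\overline{\gamma_a}J=\gamma_a$ and $J\overline{Y_a}J=Y_a$. The kernel of $S_N$ is a real linear combination of the $\gamma_a$, so the determinant is real. It is a polynomial in $P_N\vphi$, equal to $1$ at zero, and $N_f$ is even. This proves the first assertion.

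Translation invariance is clear, and (ii) gives invariance under $SO(4)$. Since $S_N^*=\gamma_5S_N\gamma_5$ and $Y(x)^*=Y(x^c)$, the real determinant does not change under $\vphi\mapsto\vphi^c$. Invariance under $O(h)$ now follows from Lemma~\ref{L21}(c) and (iii).
\end{proof}

We call a function of $(x,\theta,\bar\theta)$ {\it invariant} if it is preserved by (i), (ii), and by (iii) for the four coordinate vectors $v$. We give $x$ the dimension $1$, and $\theta,\bar\theta$ the dimension $3/2$. From now on $\bar\theta$ is omitted from lists of arguments.

\begin{lemma}\label{L23}
An invariant polynomial whose monomials have dimension less than $6$ is a linear combination of $1$, $x^2$, $(x^2)^2$ and $\bar\theta Y(x)\theta$.
\end{lemma}
\begin{proof}
By (i) it consists of a scalar part and a part $\bar\theta M(x)\theta$, with $M$ acting trivially on $\C^{N_f}$. By (ii) the scalar part is a polynomial in $x^2$.

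Two successive substitutions (iii) show that $M(x)$ commutes with all $\gamma_a\gamma_b$. Hence $M=\diag(1\otimes M_+,1\otimes M_-)$. Regard $M_+$ as a function of $\Phi$. Then (ii) says that $M_+(Q_1\Phi Q_2^*)=Q_1M_+(\Phi)Q_2^*$. Taking $Q_1=-Q_2=1$ shows that $M_+$ is odd, hence linear. Taking $Q_1=Q_2$ shows that $M_+(1)$ is a scalar $g_+$, and then $Q_2=1$ gives $M_+=g_+\Phi(x)$. Likewise $M_-=g_-\Phi(x^c)$. A single substitution (iii) gives $g_+=g_-$.
\end{proof}

\section{The renormalization group}
\noindent In this section we integrate out the momenta between $1$ and $L^N$ and choose the bare couplings. Constants $C_0$ depend only on $p$ and $N_f$. Constants $C$, and those implied by $O(\cdot)$, may also depend on $L$ and on a number $w_*\ge1$ introduced below. We choose first $L$ large, then $w_*$ large, and finally $y_0$ small. Only finitely many conditions are imposed on them in the whole paper.

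\subsection{Basic notions}
\noindent Let $\Omega=\{L^{-1}<|\xi|\le1\}$. Fix $0<y\le y_0$ and put
$$\beta=\int_\Omega|\xi|^{-4}d\xi=2l(1-p^{-2}),\qquad s_j=(y^{-2}+4\beta j)^{-1/4},\quad j\ge0.$$

Consider a symbol supported in $\Omega$ and invariant under shifts of norm at most $L^{-1}$. Its kernel is constant on $0$-cells and vanishes outside $B_{-1}$. It therefore defines a matrix indexed by the group $\BB=B_{-1}/B_0$ of order $L^4$. The characters of $\BB$ diagonalize this matrix. The eigenvalues are the values of the symbol, and the eigenvalue on constants is zero.

By Lemma~\ref{L21}(b), this applies to the restrictions to $\Omega$ of $c_j(\xi)=(|\xi|^2+m^2L^{-2j})^{-1}$ and of $S(\xi)$. Let $\zeta_b\in\R^4$ and $\eta_b,\bar\eta_b$, $b\in\BB$, be the ordinary and Grassmann Gaussian variables with these covariances. Then
\begin{equation}\label{3.1}
\sum\nolimits_b\zeta_b=0,\qquad \sum\nolimits_b\eta_b=\sum\nolimits_b\bar\eta_b=0,\qquad \Ex\,\eta_b\bar\eta_b=0 .
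\end{equation}
The middle relations mean that the sums have zero covariance with everything. The last one holds because $S$ is odd.

Introduce the rescaled fields $x_j=s_jL^{-j}P_j\vphi$ and $\theta_j=s_j^{1/2}L^{-3j/2}P_j\psi$, and similarly $\bar\theta_j$. The fields $(P_j-P_{j-1})\vphi$ and $(P_j-P_{j-1})\psi$ are independent for different $j$ and on different $(j-1)$-cells. On one such cell they are rescaled copies of $\zeta$ and $\eta$. So if every $j$-cell carries an even weight $F(x_j,\theta_j)$, integration over these fields leaves the weight $\cR_jF(x_{j-1},\theta_{j-1})$ on every $(j-1)$-cell. Here
\begin{equation}\label{3.2}
\begin{gathered}
\cR_jF(x,\theta)=\cR^\circ F(\varrho x,\varrho^{1/2}\theta),\qquad \cR^\circ F=\Ex\prod\nolimits_{b\in\BB}F(X_b),\\
X_b=\bigl(L^{-1}x+s\zeta_b,\ L^{-3/2}\theta+s^{1/2}\eta_b\bigr),
\end{gathered}
\end{equation}
with $s=s_j$ and $\varrho=s_j/s_{j-1}=(1-4\beta s^4)^{1/4}$. This identity is exact. The map $\cR_j$ preserves invariance. For (iii) this uses Lemma~\ref{L21}(c), since the transpose of $T$ only permutes the factors of the product.

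Give the Grassmann algebra of $\theta,\bar\theta$ the $\ell^1$-norm of the coefficients. Let $\cB$ be the Banach algebra of bounded continuous functions on the strip $\Sigma=\{x\in\C^4:|\Im x|\le1\}$, holomorphic inside, with values in this algebra. We write $F(0)$ for the constant term of the Taylor series of $F$ in $x,\theta,\bar\theta$. Let $\cW\subset\cB$ consist of the invariant functions whose Taylor series contain only monomials of dimension at least $6$. On the scale $j$ we consider the weights
$$F_j[U]=e^{-V}+W,\qquad V=V_0+s_j^2w\,x^2,\qquad V_0=u\,(x^2)^2+g\,\bar\theta Y(x)\theta,\qquad W\in\cW .$$
They are parametrized by $U=(U_1,\dots,U_4)=(g-1,\,u-r,\,w,\,s_j^{-5}W)\in\C^3\times\cW$, with the norm
$$|U|=\max\bigl\{1000N_f|U_1|,\ 100|U_2|,\ |U_3|/w_*,\ 2\|U_4\|\bigr\}.$$
The number $r$ from (\ref{1.2}) is the positive root of $48r^2+4r=2N_f$, and $r\ge1/4$. Below we assume $|U|<2$. Then $\Re u>1/5$, so
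\begin{equation}\label{3.3}
\|e^{-tV_0(x)}\|\le C_0\,e^{-|\Re x|^4/20},\qquad x\in\Sigma,\quad \tfrac12\le t\le1 .
\end{equation}
If the bare couplings are
\begin{equation}\label{3.4}
y_N=s_N^2\,g,\qquad \lambda_N=s_N^4\,u,\qquad \nu_N=L^{2N}s_N^4\,w,
\end{equation}
then $e^{-\cV}$ is the product of $e^{-V(x_N,\theta_N)}$ over the $N$-cells in $\Lambda$.

\subsection{A single step}
\begin{lemma}\label{L31}
For $\Delta\in\cB$ and $b\in\BB$,
$$\Ex\,\Delta(X_b)\prod_{b'\ne b}e^{-V(X_{b'})}=\cL\Delta+O(s\|\Delta\|),\qquad \cL\Delta=\Delta(L^{-1}x,L^{-3/2}\theta)\,e^{-(1-L^{-4})V_0}.$$
If $\Delta$ contains only monomials of dimension at least $d$, where $d\le6$, then so does $\cL\Delta$, and $\|\cL\Delta\|\le C_0L^{-d}\|\Delta\|$.
\end{lemma}
\begin{proof}
The points $L^{-1}x+s\zeta_b$ stay in the strip $|\Im x|\le1/2$. There the gradients of $\Delta$ and $e^{-V}$ are $O(\|\Delta\|)$ and $O(1)$ by Cauchy's estimate. The Grassmann integration is finite-dimensional and produces integer powers of $s$. So the left side differs by $O(s\|\Delta\|)$ from its value at $s=0$, which is $\cL\Delta$.

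Suppose that the coefficient of a Grassmann monomial in $\Delta$ vanishes to order $n$ at $x=0$. Then it is at most $\|\Delta\|\,|x|^n$ on $\Sigma$, by the Schwarz lemma for $|x|\le1$ and trivially otherwise. Hence $\|\Delta(L^{-1}x,L^{-3/2}\theta)\|\le C_0L^{-d}(1+|x|)^6\|\Delta\|$. Now use (\ref{3.3}).
\end{proof}

\begin{lemma}\label{L32}
In the norm of $\cB$, we have $\cR^\circ e^{-V}=\exp(-V_0-s^2V_2-s^4V_4)+O(s^6)$, where
\begin{align*}
V_2&=\bigl(L^2w+c(g,u)\bigr)x^2,\\
V_4&=\text{\rm const}+\bigl(2N_f\beta g^4-48\beta_2u^2\bigr)(x^2)^2+2\beta_1g^3\,\bar\theta Y(x)\theta .
\end{align*}
Here $\beta_1=\int_\Omega c_j|\xi|^{-2}d\xi$, $\ \beta_2=\int_\Omega c_j^2\,d\xi$, and $c(g,u)$ is bounded independently of $w_*$.
\end{lemma}
\begin{proof}
Regard $s$ as an independent variable, keeping the covariances fixed. After the Grassmann integration, each $s$-derivative of the integrand is a polynomial in $s$, $\zeta_b$ and $L^{-1}x+s\zeta_b$, times the exponential of the scalar part of $-\sum V(X_b)$. The quartic decay of this exponential bounds the derivative by a polynomial in $|\zeta|$, uniformly on $\Sigma$. Thus $\cR^\circ e^{-V}$ is a smooth $\cB$-valued function of $s$ with bounded sixth derivative. So is the exponential in the statement, for small $s$. It remains to compare the Taylor series in $s$.

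By (\ref{3.1}), $\sum_bV(X_b)$ equals $V_0+s^2L^2wx^2$ plus terms of degree at least two in $\zeta,\eta,\bar\eta$. By Wick's rule, the logarithm of the expectation of the exponential of these terms is a formal sum over connected graphs. Every vertex carries at least two ends of lines, so every graph has $\ell\ge1$ loops.

Let a graph have $n_2$ mass vertices, $n_3$ Yukawa vertices and $n_4$ quartic vertices. Let it have $I_B$ boson lines and $I_F$ fermion lines, and $E_B$ factors $x$ and $E_F$ factors $\theta,\bar\theta$. Then
$$2n_2+n_3+4n_4=2I_B+E_B,\qquad 2n_3=2I_F+E_F,\qquad \ell=I_B+I_F-n_2-n_3-n_4+1 .$$
The graph carries the power of $s$ with exponent
$$2n_2+2I_B+I_F=4(\ell-1)+4n_2+\bigl(E_B+\tfrac32E_F\bigr).$$
So for $1\le n\le5$ the coefficient of $s^n$ is an invariant polynomial whose monomials have dimension at most $n$ and congruent to $n$ modulo $4$. By Lemma~\ref{L23}, only $n=2$ and $n=4$ occur. Apart from a constant at $n=4$, only one-loop graphs without mass vertices contribute.

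These graphs come from the part of $\sum V(X_b)$ that is quadratic in $\zeta,\eta,\bar\eta$, and they are summed by Fourier transform on $\BB$. Up to monomials of dimension greater than $4$, their contribution to $-\log\cR^\circ e^{-V}$ is
\begin{multline*}
L^4\int_\Omega\Bigl\{\tfrac12\tr\log\bigl(1+4s^2c_ju\,(x^2+2xx^t)\bigr)-N_f\tr\log\bigl(1+sgSY(x)\bigr)\\
-s^3g^2c_j\sum\nolimits_a\bar\theta Y_a\bigl(1+sgSY(x)\bigr)^{-1}SY_a\theta\Bigr\}\,d\xi,
\end{multline*}
evaluated at $(L^{-1}x,L^{-3/2}\theta)$. For monomials of dimension $4$ this rescaling cancels the factor $L^4$.

The matrix $x^2+2xx^t$ has eigenvalues $3x^2,x^2,x^2,x^2$. So the first term gives $-48s^4\beta_2u^2(x^2)^2$. By (\ref{2.1}), $(SY(x))^2=-x^2/|\xi|^2$, and $SY(x)$ is traceless. So the second term is $-4N_f\log(1+s^2g^2x^2/|\xi|^2)$, which gives $2s^4N_f\beta g^4(x^2)^2$. The terms of order $s^2$ in these two expressions define $c(g,u)$.

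In the third term the part of order $s^3$ is odd in $\xi$ and integrates to zero. Since $SY(x)S=-Y(x^c)/|\xi|^2$, the part of order $s^4$ is
$$-s^4g^3\beta_1\sum\nolimits_a\bar\theta Y_aY(x^c)Y_a\theta=2s^4g^3\beta_1\,\bar\theta Y(x)\theta .\qedhere$$
\end{proof}

\begin{proposition}\label{P31}
Let $j\ge1$, $|U|<2$, $s=s_j$, and $d_j=s_j^2+L^{-2j}$. Then $\cR_jF_j[U]=Z\,F_{j-1}[U']$, where $Z=1+O(s^4)$, the point $U'$ depends holomorphically on $U$, and
\begin{equation}\label{3.5}
\begin{aligned}
g'&=g+2\beta s^4(g^3-g)+O(s^4d_j),\\
u'&=u+\beta s^4(2N_fg^4-48u^2-4u)+O(s^4d_j),\\
|w'&-L^2w|\le w_*,\qquad \|U_4'\|\le1/40 .
\end{aligned}
\end{equation}
All the bounds are uniform in $m\in(0,1]$.
\end{proposition}
\begin{proof}
Write $F=F_j[U]$ and expand the product in (\ref{3.2}) in powers of $W$. Since $\|W\|\le s^5$, Lemmas~\ref{L31} and~\ref{L32} give
$$\cR^\circ F=\exp(-V_0-s^2V_2-s^4V_4)+L^4\cL W+O(s^6).$$
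Here $\cL W$ has no monomials of dimension less than $6$, and $\|L^4\cL W\|\le C_0L^{-2}s^5$.

Put $Z=\cR^\circ F(0)$. Let $V^\circ$ be the part of dimension less than $6$ of the Taylor series of $-\log(\cR^\circ F/Z)$. By Lemma~\ref{L23} it is a combination of $x^2$, $(x^2)^2$ and $\bar\theta Y(x)\theta$. By Cauchy's estimate its coefficients differ from those of $V_0+s^2V_2+s^4V_4$ by $O(s^6)$. The function $W^\circ=\cR^\circ F/Z-e^{-V^\circ}$ belongs to $\cW$, and
$$\|W^\circ\|\le\bigl(C_0L^{-2}+O(s)\bigr)s^5\le s^5/40 .$$

It remains to substitute $(\varrho x,\varrho^{1/2}\theta)$. This does not increase norms. It multiplies the Yukawa coefficient by $\varrho^2=1-2\beta s^4+O(s^8)$ and the quartic one by $\varrho^4=1-4\beta s^4$. Since $\beta_1,\beta_2=\beta+O(L^{-2j})$, we get the first two relations in (\ref{3.5}). Also $w'=L^2w+c(g,u)+O(s^4)$, and we take $w_*\ge1+\sup|c(g,u)|$. Every operation used is holomorphic in $U$.
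\end{proof}

\subsection{Asymptotically free trajectories}
\noindent Fix real numbers $\sigma$ and $u^{(N)}$, $N\ge0$, with $|\sigma|\le w_*/2$ and $|u^{(N)}-r|\le1/200$.

\begin{proposition}\label{P32}
For each $N$ there is a unique sequence $U^N_j$, $0\le j\le N$, such that $|U^N_j|\le1$, the map of Proposition~\ref{P31} sends $U^N_j$ to $U^N_{j-1}$, and
$$g^N_0=1,\qquad w^N_0=\sigma,\qquad u^N_N=u^{(N)},\qquad W^N_N=0 .$$
Its couplings and normalizing constants $Z$ are real. The limits $U_j^\infty=\lim_NU^N_j$ exist and do not depend on the numbers $u^{(N)}$. As $j\to\infty$, we have $u_j^\infty\to r$, and $g^N_j\to1$ uniformly in $N\ge j$.
\end{proposition}
\begin{proof}
Put $q=96r+4\ge28$, and write (\ref{3.5}) as
\begin{equation}\label{3.6}
\begin{aligned}
U_{1,j-1}&=(1+4\beta s_j^4)U_{1,j}+s_j^4f_{1,j}(U_j),& U_{3,j-1}&=L^2U_{3,j}+f_{3,j}(U_j),\\
U_{2,j-1}&=(1-q\beta s_j^4)U_{2,j}+s_j^4f_{2,j}(U_j),& U_{4,j-1}&=f_{4,j}(U_j),
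\end{aligned}
\end{equation}
where
$$f_{1,j}=\beta(6U_1^2+2U_1^3)+O(d_j),\qquad f_{2,j}=\beta\bigl(2N_f((1+U_1)^4-1)-48U_2^2\bigr)+O(d_j).$$
On the ball $|U|<2$, the four quantities $1000N_f|f_{1,j}|$, $100|f_{2,j}|$, $|f_{3,j}|/w_*$, $2\|f_{4,j}\|$ are bounded respectively by
\begin{equation}\label{3.7}
\beta/50+Cd_j,\qquad 4\beta+Cd_j,\qquad 1,\qquad 1/20 .
\end{equation}
By Cauchy's estimate, the same numbers bound the corresponding Lipschitz constants on $|U|\le1$.

Consider (\ref{3.6}) as a linear system with given sources $f_{i,j}$. We solve the first and third equations upwards from $j=0$, and the other two downwards from $j=N$. Let $\omega_j$ be either $1$ or $s_N^4/s_j^4$. In both cases $\omega_N=1$ and $1\le\omega_j/\omega_{j-1}\le(1-4\beta s_j^4)^{-1}$.

Suppose that the boundary data vanish and that the sources are bounded by $\omega_j$ times the numbers (\ref{3.7}). Induction on $j$ bounds the four normalized components of the solution by $\omega_j$ times
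$$\frac{\beta/50}{4\beta}+O(s_0^2),\qquad \frac{4\beta}{(q-4)\beta}+O(s_0^2),\qquad \frac1{L^2-1},\qquad \frac1{10}.$$
Here we used $s_j\le s_0$ and $\sum s_j^4L^{-2j}=O(s_0^4)$ for the terms $Cd_j$. All four numbers are at most $1/4$. Boundary data at $j=N$ add at most $\omega_j$ times their norm. For $\omega_j=1$ the same holds for data at $j=0$.

Our boundary data have norm at most $1/2$. So evaluating the sources on a sequence and solving the linear system maps the set of sequences with $|U_j|\le1$ into itself. This map has Lipschitz constant $1/4$, which gives existence and uniqueness.

Conjugate the coefficients of the Taylor series of a weight and substitute $J\theta$, $\bar\theta J$, with $J$ as in Lemma~\ref{L22}. This isometric involution preserves $\cW$, commutes with $\cR_j$, and conjugates $g,u,w$. By uniqueness it fixes our sequence. Weights fixed by it will be called {\it real}.

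Let $N'\ge N$, with any admissible values of $u^{(N)}$ and $u^{(N')}$. For $j\le N$ both sequences solve (\ref{3.6}) with the same data at $j=0$. Their data at $j=N$ differ by at most $2$. Taking $\omega_j=s_N^4/s_j^4$, we see that $t=\max_j|U^N_j-U^{N'}_j|/\omega_j$ satisfies $t\le2+t/4$. Hence
$$|U^N_j-U^{N'}_j|\le3s_N^4/s_j^4,$$
which proves convergence and independence of $u^{(N)}$.

Finally, $|f_{1,j}|\le\beta|U_1|+Cd_j$. Therefore $(1+3\beta s_j^4)|U_{1,j}|\le|U_{1,j-1}|+Cs_j^4d_j$. Since $\sum s_j^4=\infty$ and $d_j\to0$, we get $U_{1,j}\to0$ uniformly in $N$. It follows that
$$|U^\infty_{2,j-1}|\le\bigl(1-(q-1)\beta s_j^4\bigr)|U^\infty_{2,j}|+o(s_j^4).$$
A bounded sequence satisfying this inequality tends to zero.
\end{proof}

From now on the bare couplings are given by (\ref{3.4}) with $(g,u,w)=(g^N_N,u^{(N)},w^N_N)$, and $F^N_j=F_j[U^N_j]$. Then $\lambda_N>0$ and $y_N^2\sim(4\beta N)^{-1}$, which is (\ref{1.2}) with $n=lN$. The numbers $y=s_0^2$ and $\sigma y^2$ are the effective Yukawa coupling and mass correction at unit momentum.

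\section{Infinite volume and Schwinger functions}
\noindent In this section $m=1$. We integrate out the momenta below $1$ and prove that the Schwinger functions converge. Although the fermions are massless, their interaction becomes irrelevant at large distances because $\vphi$ is massive.

\subsection{Large distances}
\noindent On the $(-n)$-cells, $n\ge0$, we use the variables $x=L^{2n}P_{-n}\vphi$ and $\theta=L^{3n/2}P_{-n}\psi$. The step from $n$ to $n+1$ sends a weight $\sF$ to $\Ex\prod_b\sF(X_b)$, where now
$$X_b=\bigl(L^{-2}x+\zeta_b,\ L^{-3/2}\theta+\eta_b\bigr).$$
The covariance of $\zeta$ has the symbol $(1+L^{-2n}|\xi|^2)^{-1}$ on $\Omega$, and $\eta$ is as before. For Grassmann-valued holomorphic functions on $\Sigma$ put
$$\|G\|_n=\sup_{x\in\Sigma}e^{-\kappa_n|\Re x|^2}\|G(x)\|,\qquad \kappa_n=(2-2^{-n})/40 .$$
Start from $\sF_0(x,\theta)=F_0[U](s_0x,s_0^{1/2}\theta)$, where $F_0[U]$ is any real weight with $|U|\le1$. Define $\sF_{n+1}$ by $\Ex\prod_b\sF_n(X_b)=Z_n\sF_{n+1}$ and $\sF_{n+1}(0)=1$.

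\begin{proposition}\label{P41}
{\rm(a)} We have $C^{-1}\le Z_n\le C$ and $\sF_n=e^{-a_nx^2/2}(1+G_n)$. Here $a_n=O(s_0)$ is real, $G_n$ contains neither a constant nor a term $x^2$, and $\|G_n\|_n\le Cs_02^{-n}$.

{\rm(b)} Replace one of the factors $\sF_n(X_b)$ by $(e^{-a_nx^2/2}H)(X_b)$. Then the expectation becomes $Z_n\bigl(c\,\sF_{n+1}+e^{-a_{n+1}x^2/2}H'\bigr)$, where $|c|\le C\|H\|_n$ and $\|H'\|_{n+1}\le\frac12\|H\|_n$.
\end{proposition}
\begin{proof}
By Cauchy's estimate, $\|\sF_0(x)-1\|\le Cs_0(1+|x|)$ on $\Sigma$. Choosing $a_0$ so as to remove the term $x^2$, we get the assertion about $\sF_0$.

By (\ref{3.1}), $\sum_b(L^{-2}x+\zeta_b)^2=x^2+\sum_b\zeta_b^2$. Hence
$$\Ex\prod\nolimits_b\sF_n(X_b)=Z'e^{-a_nx^2/2}\,\Ex'\prod\nolimits_b\bigl(1+G_n(X_b)\bigr).$$
Here $Z'=\Ex\exp(-\frac12a_n\sum\zeta_b^2)=1+O(s_0)$. Under $\Ex'$ the covariance of $\zeta$ has the symbol $(1+a_n+L^{-2n}|\xi|^2)^{-1}\le2$. In particular $\Ex'\exp(\kappa_n\sum\zeta_b^2)\le C$. By the same sum identity, the $\Ex'$-expectation of a product of functions of distinct $X_b$ has norm at most $C$ times the product of their norms.

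A single factor can be estimated better. By the last relation in (\ref{3.1}),
$$\Ex'H(X_b)=\overline H(L^{-2}x,L^{-3/2}\theta),\qquad \overline H(x,\theta)=\Ex'H(x+\zeta_b,\theta).$$
The components of $\zeta_b$ have variance at most $2$, so $\|\overline H(x)\|\le C_0\|H\|_n\,e^{2\kappa_n|\Re x|^2}$. The Schwarz lemma, applied as in Lemma~\ref{L31}, gives
\begin{equation}\label{4.1}
\|\Ex'H(X_b)-\overline H(0)\|_n\le C_0L^{-3/2}\|H\|_n .
\end{equation}
Now let $H$ be invariant, and subtract from $\overline H$ its term $x^2$ as well. By Lemma~\ref{L23}, the remaining scalar part vanishes to order $4$ at $x=0$, and the bilinear part vanishes at $x=0$. The scalar, bilinear and higher parts then gain the factors $L^{-8}$, $L^{-5}$ and $L^{-6}$. So $L^{-3/2}$ in (\ref{4.1}) improves to $L^{-5}$.

Expanding the product, we obtain
$$\Ex'\prod\nolimits_b\bigl(1+G_n(X_b)\bigr)=Z''\bigl(1-\delta x^2/2+G^\flat\bigr).$$
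Here $Z''-1$ and $\delta$ are real and $O(\|G_n\|_n)$. The function $G^\flat$ has neither a constant nor a term $x^2$, and $\|G^\flat\|_n\le(C_0L^{-1}+C\|G_n\|_n)\|G_n\|_n$. Put
$$Z_n=Z'Z'',\qquad a_{n+1}=a_n+\delta,\qquad 1+G_{n+1}=e^{\delta x^2/2}\bigl(1-\delta x^2/2+G^\flat\bigr).$$
For small $s_0$ the inductive bound on $G_n$ gives $|\delta|\le\kappa_{n+1}-\kappa_n$. Therefore
$$\|G_{n+1}\|_{n+1}\le C\delta^2+(1+C|\delta|)\|G^\flat\|_n\le\tfrac12\|G_n\|_n .$$
The increments $\delta$ have sum $O(s_0)$, which proves (a).

In (b) the expectation equals $Z_ne^{-a_{n+1}x^2/2}\widetilde H$, where $\widetilde H=\Ex'H(X_b)+O(\|G_n\|_n\|H\|_n)$ in the norm $\|\cdot\|_{n+1}$. Take $c=\widetilde H(0)$ and $H'=\widetilde H-c(1+G_{n+1})$, and apply (\ref{4.1}).
\end{proof}

At $n=M$ only the cell $\Lambda$ is left. There $x$ is a Gaussian vector whose components have variance at most $1$, and $\theta$ has zero covariance. So the last integration gives $\Ex\,\sF_M=1+O(s_0)$, and consequently
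\begin{equation}\label{4.2}
\Ex\prod_{0\text{-cells in }\Lambda}\sF_0(P_0\vphi,P_0\psi)\ \ge\ C^{-|\Lambda|},\qquad |\Lambda|=L^{4M}.
\end{equation}

\subsection{The Schwinger functions}
\noindent By an {\it observable} we mean a polynomial in finitely many components of $\vphi(f)$, $\psi(f)$, $\bar\psi(f)$, multiplied by $e^{\vphi(f_0)}$. Here the test functions may be complex, and $f_0$ has four components.

\begin{theorem}\label{T41}
Let $m=1$. For every observable $O$, the limit
$$\langle O\rangle=\lim_{N,M\to\infty}\langle O\rangle_{N,M}$$
exists and does not depend on the numbers $u^{(N)}$. It is translation invariant. If $O_2^z$ is the translate of $O_2$ by $z$, then $\langle O_1O_2^z\rangle\to\langle O_1\rangle\langle O_2\rangle$ as $z\to\infty$. The measures $\mu_{N,M}$ converge weakly to a probability measure on $\cD'(K;\R^4)$.
\end{theorem}
\begin{proof}
Choose $j,n\ge0$ such that the test functions in $O$ are constant on $j$-cells and supported in $B_{-n}$. Let $N\ge j$ and $M\ge n$. Integration of the momenta above $L^j$ gives
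\begin{equation}\label{4.3}
\langle O\rangle_{N,M}=\frac{\Ex\,O\prod F^N_j(x_j,\theta_j)}{\Ex\prod F^N_j(x_j,\theta_j)},
\end{equation}
with products over the $j$-cells in $\Lambda$. By Proposition~\ref{P32}, $F^N_j\to F^\infty_j$ in $\cB$. By Proposition~\ref{P31} and (\ref{4.2}), the denominator stays away from zero. So for fixed $M$ the limit in $N$ exists and does not depend on $u^{(N)}$.

Now continue the integration down to the $(-n)$-cells, with the same normalizing constants in the numerator and the denominator. All cells carry the weight $\sF_n$, except that in the numerator $B_{-n}$ carries a weight $e^{-a_nx^2/2}H_n$. This weight grows at most exponentially on $\Sigma$, because $F^N_j$ is bounded. Hence $\|H_n\|_n$ is bounded uniformly in $N$.

By Proposition~\ref{P41}(b), for $i\ge n$ the cell $B_{-i}$ carries the weight $c_i\sF_i+e^{-a_ix^2/2}H_i$. Here $\|H_i\|_i$ and $c_{i+1}-c_i$ are $O(2^{-i})$, with constants depending on the observable but not on $N$ or $M$. The last integration gives $\langle O\rangle_{N,M}=c_M+O(2^{-M})$. So the convergence in $M$ is uniform in $N$, and the joint limit exists. It is translation invariant because each $z$ lies in $\Lambda$ for large $M$.

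For the cluster property, let $i$ be the last step at which $O_1$ and $O_2^z$ are in different cells. Then $i\to\infty$ as $z\to\infty$. In the above sense, these two cells carry the weights $\langle O_1\rangle_{N,M}\sF_i+O(2^{-i})$ and $\langle O_2\rangle_{N,M}\sF_i+O(2^{-i})$. By the product bound in the proof of Proposition~\ref{P41}, the next step gives $\langle O_1\rangle_{N,M}\langle O_2\rangle_{N,M}\sF_{i+1}+O(2^{-i})$. The remaining steps change the error by at most a constant factor.

Finally, the Laplace transforms of all finite-dimensional distributions of $\mu_{N,M}$ converge everywhere. This gives weak convergence.
\end{proof}

\section{Arbitrary mass and short distances}
\noindent In this section $m\in(0,1]$ is arbitrary, and constants may depend on $m$ and $y$. The estimates of Section~4 no longer follow the true flow at large distances. We use positivity of the measure and Jensen's inequality instead.

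\subsection{The partition functions}
\noindent For an even $F\in\cB$ put $\cZ_j(F)=\Ex\prod F(x_j,\theta_j)$, where the product is over the $j$-cells in $\Lambda$. Their number is $J_j=L^{4j}|\Lambda|$. Note that $\cZ_j(F)=\cZ_{j-1}(\cR_jF)$.

\begin{lemma}\label{L51}
For each $j\ge0$ there are $\delta_j>0$ and $C_j$, independent of $N\ge j$ and $M$, such that for $0\le\delta\le\delta_j$
$$\Bigl|\Ex\prod e^{\delta x_j^2}F(x_j,\theta_j)\Bigr|\le(C_j\|F\|)^{J_j},\qquad \cZ_j(F^N_j)\ge C_j^{-J_j}.$$
\end{lemma}
\begin{proof}
Since $\int_{|\xi|\le L^j}|\xi|^{-1}d\xi<\infty$, the covariance of $\theta_j,\bar\theta_j$ is a matrix of scalar products of vectors of bounded length. The expectation of a Grassmann monomial is, up to sign, a minor of this matrix. By Gram's inequality it is bounded by a constant to the power of the degree, and the degree is at most $16N_fJ_j$. The covariance matrix of $x_j$ has norm bounded independently of $M$, because $m>0$. Hence $\Ex\prod e^{\delta x_j^2}\le C_j^{J_j}$ for small $\delta$. This proves the first bound.

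By Proposition~\ref{P31} it suffices to prove the second bound for $j=0$. Let $\Xi$ be the result of the Grassmann integration of $\prod F^N_0$. It is a function of the values of $P_0\vphi$ in $\Lambda$, that is, a function on $\R^{4|\Lambda|}$. Up to a positive constant, $\Xi$ is the density in (\ref{2.2}) averaged over $(1-P_0)\vphi$. So $\Xi\ge0$.

Let $\Gamma_m$ be the covariance matrix of these values. Then $\Gamma_1\le\Gamma_m\le m^{-2}\Gamma_1$. So the Gaussian density with covariance $\Gamma_m$ is at least $m^{4|\Lambda|}$ times the one with covariance $\Gamma_1$. The integral of $\Xi$ against the latter is at least $C^{-|\Lambda|}$ by (\ref{4.2}), which holds for any real weight with $|U|\le1$.
\end{proof}

\subsection{Observables of small size}
\noindent Fix $d\ge1$ and $K_1>0$. Let $O$ be a real function of the values of $(P_{j+d}-P_j)\vphi$ on $B_j$, with $|O|\le K_1$, and let $N\ge j+d$. Insert $O$ into the expectation and integrate the momenta above $L^j$, using the same normalizing constants as before. Then the weight $F^N_j$ on the cell $B_j$ is replaced by an even function $H\in\cB$, with $\|H\|\le C$. We call $H$ the {\it weight of} $O$.

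\begin{lemma}\label{L52}
There is a constant $C$, independent of $j$, $N$, $M$ and $O$, such that
$$\bigl|\langle O\rangle_{N,M}-\Re H(0)\bigr|\le C\bigl(s_j\|H\|+2^{-j}\bigr).$$
\end{lemma}
\begin{proof}
We first perturb a single step. Let $\Delta\in\cB$ be even and small, with $\Delta(0)=0$. By Lemma~\ref{L31} with dimension bound $1$,
$$\cR^\circ(F^N_i+\Delta)=\cR^\circ F^N_i+L^4\cL\Delta+O\bigl((s_i+\|\Delta\|)\|\Delta\|\bigr),$$
where $\cL\Delta(0)=0$ and $\|\cL\Delta\|\le C_0L^{-1}\|\Delta\|$. Hence $\cR_i(F^N_i+\Delta)=ZZ_\Delta(F^N_{i-1}+\Delta')$, with $Z$ as in Proposition~\ref{P31} and
\begin{equation}\label{5.1}
\Delta'(0)=0,\qquad \|\Delta'\|\le\tfrac12L^4\|\Delta\|,\qquad |Z_\Delta-1|\le C(s_i+\|\Delta\|)\|\Delta\| .
\end{equation}

Let $\tau=\pm c\,(2/L^4)^j$, where $c>0$ is a small constant. Let $O^z$ run over the translates of $O$ to the $j$-cells in $\Lambda$. By Jensen's inequality and Lemma~\ref{L22},
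\begin{equation}\label{5.2}
\langle\log(1+\tau O)\rangle_{N,M}\le\frac1{J_j}\log\Bigl\langle\prod_z(1+\tau O^z)\Bigr\rangle_{N,M}=\frac1{J_j}\log\frac{\cZ_j(F^N_j+\tau H)}{\cZ_j(F^N_j)} .
\end{equation}
Write $F^N_j+\tau H=(1+\tau H(0))(F^N_j+\Delta_j)$. Then $\Delta_j(0)=0$ and $\|\Delta_j\|\le C|\tau|\,\|H\|$. Iterating (\ref{5.1}) gives functions $\Delta_i$, $0\le i\le j$, with
$$\|\Delta_i\|\le C|\tau|\,\|H\|\,(L^4/2)^{j-i}\le Cc\,(2/L^4)^i .$$
They stay small, so the iteration is legitimate. Thus the right side of (\ref{5.2}) is at most
$$\log|1+\tau H(0)|+C\sum_{i=1}^jL^{-4(j-i)}(s_i+\|\Delta_i\|)\|\Delta_i\|+\frac1{J_j}\log\frac{|\cZ_0(F^N_0+\Delta_0)|}{\cZ_0(F^N_0)} .$$
Since $s_{i-1}\le\frac32s_i$, the sum is at most $C|\tau|\,\|H\|(s_j+2^{-j})$. By Lemma~\ref{L51}, the last term is at most $CL^{-4j}\le C|\tau|2^{-j}$. Using $\tau^2\le|\tau|2^{-j}$ to expand the two remaining logarithms, we get
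$$\tau\langle O\rangle_{N,M}\le\tau\Re H(0)+C|\tau|\bigl(s_j\|H\|+2^{-j}\bigr).$$
This holds for both signs of $\tau$.
\end{proof}

\subsection{The limit measures}
\noindent We can now prove the main result.

\begin{theorem}\label{T51}
Let $p\ne2$ and let $N_f$ be a positive even integer. There are $L$, $w_*$ and $y_0>0$ with the following property. Let $0<y\le y_0$, $0<m\le1$, $|\sigma|\le w_*/2$, $|u^{(N)}-r|\le1/200$, and choose the bare couplings by Proposition~\ref{P32} and (\ref{3.4}). Then:

{\rm(a)} For each $M$, the measures $\mu_{N,M}$ converge weakly as $N\to\infty$ to a probability measure $\mu_M$, which does not depend on the numbers $u^{(N)}$.

{\rm(b)} The sequence $\mu_M$ is tight, and it converges if $m=1$. Every limit point $\mu$ is invariant under translations, under the transposes of $O(h)$, and under $O(4)$ acting on the values of $\vphi$.

{\rm(c)} Let $f\in\cD(K)$ be real with $\int f\,dz=0$, and let $f_n(z)=p^{3n}f(p^{-n}z)$. For every limit point $\mu$, the functional $\mathcal S(f)=\int e^{i\vphi^0(f)}d\mu$ satisfies
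$$\lim_{n\to\infty}\mathcal S(f_n)=e^{-(f,A^{-1}f)/2}$$
and the relation (\ref{1.3}). In particular, $\mu$ is not Gaussian.
\end{theorem}
\begin{proof}
(a) Formula (\ref{4.3}) holds for every $m$, and Lemma~\ref{L51} bounds its denominator from below. So the Laplace transforms converge as $N\to\infty$, and the limit is expressed through $F^\infty_j$.

(b) By Jensen's inequality, Lemma~\ref{L22} and Lemma~\ref{L51}, on any $j$-cell in $\Lambda$ we have
$$\delta_j\langle x_j^2\rangle_{N,M}\le J_j^{-1}\log\Bigl\langle\prod e^{\delta_jx_j^2}\Bigr\rangle_{N,M}\le C_j' .$$
So the second moment of each $\vphi(f)$ is bounded uniformly for large $N$ and $M$. This gives tightness. The other assertions follow from Theorem~\ref{T41} and Lemma~\ref{L22}.

(c) The numbers $(f,A^{-1}f)$ and $\int(A^{-1}f)^4dz$ do not change when $f$ is replaced by one of the $f_n$. So we may assume that $f$ is constant on $0$-cells and supported in $B_{-d}$. Treating the residues of $n$ modulo $l$ separately, we may also assume that $n=l(j+d)$ with $j\to\infty$. Put $s=s_{j+d}$. Then $s\sim s_j$ and
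\begin{equation}\label{5.3}
s^4\sim\frac{l}{4\beta n}=\frac1{8(1-p^{-2})\,n}.
\end{equation}

Index the $(j+d)$-cells in $B_j$ by $b\in B_{-d}/B_0$, and let $\zeta_b$ be the values of $L^{-j-d}(P_{j+d}-P_j)\vphi$ on them. As $f$ has zero integral, $\vphi^0(f_n)=\sum_bf(b)\zeta_b^0$. Under $\mu_0$ the covariance of this variable with $\zeta^0_b$ is $a_n(b)$, where $a_n=(A+m^2p^{-2n})^{-1}f$. Its variance is $v_n=(f,a_n)$. The functions $a_n$ are constant on $0$-cells, are supported in $B_{-d}$, and converge to $A^{-1}f$.

Let $X_b$ denote the value of $(x_{j+d},\theta_{j+d})$ on the cell $b$, expressed through $(x_j,\theta_j)$ and the intermediate fluctuations. Let $\mathbf e=(1,0,0,0)$ and put
$$\Psi(\tau)=Z^{-1}\,\Ex\prod\nolimits_bF^N_{j+d}\bigl(X_b+\tau a_n(b)\mathbf e\bigr).$$
The constant $Z=1+O(s^4)$ is chosen so that $\Psi(0)=F^N_j$. The function $\Psi$ is holomorphic and bounded, with values in $\cB$, in a disc $|\tau|\le\tau_0$ independent of $j$ and $N$. Write $\Psi_0(\tau)$ for its constant term. As in Lemma~\ref{L31}, in this disc
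$$\Psi_0(\tau)=\exp\Bigl(-u^N_{j+d}\,\tau^4\int a_n^4\,dz\Bigr)+O(s).$$
Let $N\to\infty$ and then $j\to\infty$. By Proposition~\ref{P32} and Cauchy's estimate,
\begin{equation}\label{5.4}
\Psi_0''(0)\to0,\qquad \Psi_0^{(4)}(0)\to-24\,r\int(A^{-1}f)^4dz .
\end{equation}

For $t=1,2$ consider the uniformly bounded functions $O_t=e^{t^2v_n/2}\cos\bigl(t\vphi^0(f_n)\bigr)-1$. Shifting the Gaussian variable $\zeta$ by $\pm ita_n\mathbf e$ shows that, for large $j$, the weight of $O_t$ is
$$\tfrac12\bigl(\Psi(its)+\Psi(-its)\bigr)-\Psi(0)=-\frac{t^2s^2}2\Psi''(0)+\frac{t^4s^4}{24}\Psi^{(4)}(0)+O(s^6).$$
So the weight of $O_2-4O_1$ is $\frac12s^4\Psi^{(4)}(0)+O(s^6)$. Apply Lemma~\ref{L52} to $O_t$ and to $O_2-4O_1$, and pass to the limit $\mu$. By (\ref{5.4}), and since $2^{-j}=o(s^4)$,
$$\int O_t\,d\mu=o(s^2),\qquad \int(O_2-4O_1)\,d\mu=-12\,r\,s^4\int(A^{-1}f)^4dz+o(s^4).$$

The measure $\mu$ is even, so $\mathcal S(tf_n)=e^{-t^2v_n/2}\bigl(1+\int O_t\,d\mu\bigr)$. This gives the limit of $\mathcal S(f_n)$. It also gives
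$$\log\mathcal S(2f_n)-4\log\mathcal S(f_n)=-12\,r\,s^4\int(A^{-1}f)^4dz+o(s^4),$$
which together with (\ref{5.3}) is (\ref{1.3}). For an even Gaussian measure the left side vanishes identically, whereas the integral is positive for $f\ne0$. Hence $\mu$ is not Gaussian.
\end{proof}

\end{document}
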